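\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\phi{\varphi}
\newcommand{\CZ}[1]{C^*(\Z)_{(#1)}}
\newcommand{\Toep}[1]{C(S^1)^{(#1)}}

\title{The truncated circle and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Connes and van Suijlekom that the
operator system of Toeplitz matrices is completely order isomorphic to the dual
of the Fej\'er--Riesz operator system. The proof applies Gaussian elimination
to a positive band matrix and then counts the entries on each diagonal. It
treats all matrix levels at once and needs no Fej\'er--Riesz factorization,
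unitary extension or spectral theorem. We also show that their stratification
of the boundary of the positive Toeplitz cone by rank follows in a few lines
from the presence of the unit, independently of the duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cutoff in momentum space replaces the algebra of functions on a geometric
space by an operator system. For the circle there are two ways to impose it.
Compressing functions to $n$ consecutive Fourier modes yields the system
$\Toep{n}$ of Toeplitz matrices, while keeping only the trigonometric
polynomials of degree less than $n$ yields the Fej\'er--Riesz system $\CZ{n}$.
The analysis of the truncated circle by Connes and van Suijlekom rests on the
complete order isomorphism
\begin{equation}\label{eq:duality}
\Toep{n}\cong(\CZ{n})^d
\end{equation}
of \cite[Proposition 4.6]{CvS21}, called the Connes--van Suijlekom theorem in
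\cite{Far21}. From it they deduce the pure states, the extreme rays and the
faces of the Toeplitz system, and finally the structure of the boundary of its
positive cone.

The content of \eqref{eq:duality} is an inequality: a positive block Toeplitz
matrix $T$ and a positive matrix-valued trigonometric polynomial $a$ have
non-negative pairing. There are two standard routes to it, and each passes
through a structure theorem for one of the two objects.
\begin{itemize}
\item One can factorize $a$. The argument in \cite{CvS21} does so at the first
matrix level, with the Fej\'er--Riesz lemma. Farenick \cite{Far21} supplied the
higher levels by invoking the matrix-valued Fej\'er--Riesz theorem (see
\cite{DR10}). The recent Hankel version of the duality \cite{QS26} also relies
on matrix factorization.
\item One can decompose $T$. The shortest argument we know for this is due to
Gurvits \cite{GB02} ({\em cf.} \cite{YX18}). One writes $T=V^*V$, checks that
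shifting the block columns of $V$ defines an isometry, extends this isometry to
a unitary, and diagonalizes the unitary. This exhibits $T$ as a sum of point
evaluations with positive matrix weights.
\end{itemize}
Both structure theorems require solving algebraic equations, for the factor of
$a$ or for the eigenvalues of the unitary, although the solutions do not appear
in the inequality. This suggests a question:
\begin{quote}
{\em can the duality be proved just by completing squares?}
\end{quote}

We show that it can. The $N\times N$ block Toeplitz matrix formed from the
coefficients of $a$ is a positive band matrix, and Gaussian elimination does not
leave the band. Hence the $N$-th Fej\'er mean of $a$ is a sum of squares of
polynomials of degree less than $n$, however large $N$ is. The matrix $T$ is
non-negative on each square, and one lets $N\to\infty$. Thus the only tool is
the factorization of a constant positive matrix, which is the first of the four
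steps of the second route. The operations performed on the coefficients are all
rational, and singular $T$ or $a$ need no special care.

The ingredients are old. Lemma \ref{lma:band} is the Cholesky decomposition of a
band matrix, a special case of the chordal decomposition in \cite{AHMR88}.
Bauer's method \cite{Bau55,Ris73} applies it to the same matrices and obtains the
Fej\'er--Riesz factor as a limit of rows of the Cholesky factors. We average the
rows instead, so that their convergence is never needed. Such averages of finite
Toeplitz matrices occur in Dritschel's work \cite{Dri04} on sums of squares. The
closest arguments are those of Bakonyi and Timotin \cite{BT11}, who extend
positive definite functions on amenable groups by chordal completion followed by
averaging, and of Fawzi, Saunderson and Parrilo \cite{FSP16}, who obtain sparse
sums of squares on finite abelian groups by chordal decomposition followed by
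translation. Our proof may be read as a finite, dual form of the argument of
\cite{BT11} for the group $\Z$, in which no completion or extension has to be
constructed. We are not aware of an earlier proof of \eqref{eq:duality} in this
form.

The chain of consequences drawn from the duality in \cite{CvS21} ends in what
its authors single out as their main finding on the positive cone: along its
boundary, the multiplicity of the hypersurface $\det T=0$ equals the corank of
$T$ \cite[Theorem 4.15]{CvS21}. We prove this as well, for all self-adjoint
Toeplitz matrices and without any link of that chain. Here we claim no new
mechanism, since the comparison of multiplicity and corank is familiar for
hyperbolic polynomials and determinantal representations ({\em cf.}
\cite{Ren06,KV12}). The point is that nothing about Toeplitz matrices is needed
except that the identity is one of them.

Section \ref{sect:prelim} fixes the notation. The duality is proved in Section
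\ref{sect:duality} and the stratification in Section \ref{sect:cone}. None of
the proofs relies on a result from the references.

\section{Preliminaries on operator systems}
\label{sect:prelim}

Throughout, positive means positive semi-definite, and inner products are
conjugate linear in the first variable. We fix $n\geq1$.

\subsection{Duals of operator systems}
Let $E$ be a finite-dimensional operator system and $E^d$ its dual vector space.
As in \cite{CE77,CvS21}, a matrix $(\phi_{ij})\in M_p(E^d)$ is called
{\em positive} if
\[
\sum_{i,j=1}^p\phi_{ij}(x_{ij})\geq0
\qquad\text{for all }(x_{ij})\in M_p(E)_+,
\]
and a faithful state on $E$ is chosen as the order unit of $E^d$. A linear
bijection is a {\em complete order isomorphism} if, applied entrywise, it
identifies the cones of positive $p\times p$ matrices for every $p$.

\subsection{The Toeplitz and Fej\'er--Riesz operator systems}

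\begin{defn}
The {\em Toeplitz system} $\Toep{n}\subset M_n(\C)$ consists of the matrices
$T=(t_{k-l})_{k,l=0}^{n-1}$. The {\em Fej\'er--Riesz system}
$\CZ{n}\subset C(S^1)$ consists of the functions $a(z)=\sum_k a_kz^k$ with
$a_k=0$ for $|k|\geq n$. They are paired by $\phi_T(a)=\sum_{|k|<n}t_{-k}a_k$.
\end{defn}

We keep the same letters at matrix level $p$. An element $a\in M_p(\CZ{n})$ is a
trigonometric polynomial with coefficients $a_k\in M_p(\C)$, and it is positive
when $a(z)\geq0$ for all $z\in S^1$. After a permutation of the basis, an element
$T=(T_{ij})\in M_p(\Toep{n})$ is a block matrix $(t_{k-l})$ acting on $(\C^p)^n$,
where $(t_k)_{ij}$ is the value of $T_{ij}$ on its $k$-th diagonal. By
definition, $(\phi_{T_{ij}})$ is positive in $M_p((\CZ{n})^d)$ exactly when
\begin{equation}\label{eq:pairing}
\phi_T(a):=\sum_{|k|<n}\ \sum_{i,j=1}^p(t_{-k})_{ij}\,(a_k)_{ij}
\end{equation}
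is non-negative for all positive $a\in M_p(\CZ{n})$.

\section{Duality by elimination}
\label{sect:duality}

\subsection{An example ($n=2$)}
The mechanism is already visible for $a(z)=b+z+z^{-1}$ with $b\geq2$. To
factorize $a$ as $c^{-1}|c+z|^2$ one must solve the equation $c=b-1/c$.
Elimination in the tridiagonal matrix with entries $1,b,1$ merely iterates this
equation: its pivots are $c_1=b$ and $c_{k+1}=b-1/c_k\geq1$. They satisfy
\[
Nb+(N-1)(z+z^{-1})=c_N+\sum_{k=1}^{N-1}c_k^{-1}|c_k+z|^2;\qquad(z\in S^1).
\]
Dividing by $N$ displays $a$ as a limit of sums of squares of degree at most
one, without any knowledge of the limit of the $c_k$. We now do the same in
general.

\subsection{Band matrices and Fej\'er means}

\begin{lma}\label{lma:band}
Let $A=(A_{kl})_{k,l=0}^{N-1}$ be a positive matrix with blocks
$A_{kl}\in M_p(\C)$, such that $A_{kl}=0$ for $|k-l|\geq n$. Then $A$ is a
positive linear combination of matrices $\xi\xi^*$, where each
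$\xi\in(\C^p)^N$ is supported in at most $n$ consecutive blocks.
\end{lma}

\begin{proof}
Suppose $A\neq0$. Let $\xi=Ae$ be the first non-zero column among the $Np$
columns of $A$, with the basis vector $e$ lying in block $k$. The earlier rows of
$A$ vanish because $A=A^*$. Together with the band condition this shows that
$\xi$ is supported in the blocks $k,\dots,k+n-1$. The Cauchy--Schwarz inequality
for $A$ reads
\[
|\langle\eta,\xi\rangle|^2\leq c\,\langle\eta,A\eta\rangle
\quad\text{for all }\eta,\qquad c:=\langle e,Ae\rangle.
\]
Hence $c>0$ and $A-c^{-1}\xi\xi^*\geq0$. This matrix again satisfies the band
condition, and its columns vanish up to and including that of $e$. After at most
$Np$ such steps we reach $0$.
\end{proof}

For a finitely supported sequence $\xi=(\xi_k)$ of vectors in $\C^p$ we put
\[
q_\xi(z):=\Big(\sum_k\xi_kz^{-k}\Big)\Big(\sum_l\xi_lz^{-l}\Big)^*
=\sum_{k,l}\xi_k\xi_l^*\,z^{l-k};\qquad(z\in S^1).
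\]
This function does not change when $\xi$ is translated. We call $q_\xi$ a
{\em square} when $\xi=(\xi_0,\dots,\xi_{n-1})\in(\C^p)^n$. Squares are positive
elements of $M_p(\CZ{n})$.

\begin{prop}\label{prop:fejer}
Let $a\in M_p(\CZ{n})$ be positive and $N\geq n$. Then the Fej\'er mean
$\sum_k(1-|k|/N)\,a_kz^k$ is a positive linear combination of squares. In
particular, $a$ is a limit of such combinations.
\end{prop}

\begin{proof}
The band matrix $A=(a_{l-k})_{k,l=0}^{N-1}$ is positive, since
\[
\langle\eta,A\eta\rangle=\int_{S^1}\langle\eta(z),a(z)\eta(z)\rangle\,
\frac{|dz|}{2\pi},\qquad \eta(z):=\sum_k\eta_kz^{-k}.
\]
Decompose $A$ by Lemma \ref{lma:band} and apply the linear map
$(X_{kl})\mapsto\sum_{k,l}X_{kl}z^{l-k}$. It sends $A$ to
$\sum_k(N-|k|)a_kz^k$. It sends each $\xi\xi^*$ to $q_\xi$, which is a square
because the support of $\xi$ can be translated into $\{0,\dots,n-1\}$.
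\end{proof}

\subsection{The duality theorem}

\begin{thm}[Connes--van Suijlekom, Farenick]\label{thm:duality}
The map $T\mapsto\phi_T$ is a complete order isomorphism from $\Toep{n}$ onto
$(\CZ{n})^d$. It sends the identity matrix to the faithful state
$a\mapsto a_0$.
\end{thm}

\begin{proof}
Since $\phi_T(z^k)=t_{-k}$, the map is a linear bijection that respects the
involutions. The functional $\phi_1(a)=a_0$ is the mean of $a$ over the circle,
hence a faithful state.

Let $T\in M_p(\Toep{n})$. On a square the pairing \eqref{eq:pairing} equals
\[
\phi_T(q_\xi)=\sum_{k,l}\sum_{i,j}
\xi_{k,i}\,(t_{k-l})_{ij}\,\overline{\xi_{l,j}}
=\langle\overline\xi,T\overline\xi\rangle.
\]
So $T\geq0$ if and only if $\phi_T$ is non-negative on all squares. By
Proposition \ref{prop:fejer} this holds if and only if $\phi_T$ is non-negative
on all positive elements of $M_p(\CZ{n})$.
\end{proof}

The matrix $T$ was never factorized, so its entries may lie in any operator
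system. This gives the following result of Ando \cite{And70} ({\em cf.}
\cite[Theorem 7.10]{Far21}). For $F=M_r(\C)$ it is the form of the duality used
in \cite{Far21}, where the dual cones are described by completely positive maps.

\begin{corl}
Let $F$ be an operator system and $t_k\in F$ for $|k|<n$. Then $T=(t_{k-l})$ is
positive in $M_n(F)$ if and only if the linear map $\CZ{n}\to F$ given by
$z^k\mapsto t_{-k}$ is completely positive.
\end{corl}

\begin{proof}
Applied entrywise, this map sends the square $q_\xi$ to $WTW^*$, where $W$ is the
scalar $p\times n$ matrix with columns $\xi_0,\dots,\xi_{n-1}$. If $T\geq0$ then
$WTW^*$ lies in the closed cone $M_p(F)_+$, and Proposition \ref{prop:fejer}
gives complete positivity. For the converse take $p=n$ and $W=1$.
\end{proof}

\section{The boundary of the cone of positive Toeplitz matrices}
\label{sect:cone}

Let $\Toep{n}_h$ be the real vector space of self-adjoint Toeplitz matrices. The
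boundary of the positive cone lies in the hypersurface
$H=\{T\in\Toep{n}_h:\det T=0\}$. In \cite{CvS21} this hypersurface is stratified
by the sets $S_k$ on which $\det$, as a function on $\Toep{n}_h$, vanishes
together with all its derivatives of order at most $k$.

\begin{defn}
The {\em multiplicity} of $T\in\Toep{n}_h$ is the lowest degree that occurs in
the polynomial $X\mapsto\det(T+X)$ on $\Toep{n}_h$.
\end{defn}

By Taylor's formula, $T\in S_k$ if and only if its multiplicity is at least
$k+1$.

\begin{thm}\label{thm:stratification}
Let $0\leq m\leq n$. A matrix $T\in\Toep{n}_h$ has multiplicity $m$ if and only
if it has rank $n-m$. In particular, on the boundary of $\Toep{n}_+$ the sets
$S_k$ are cut out by the conditions $\operatorname{rank}T\leq n-k-1$.
\end{thm}

\begin{proof}
Let $m=\dim\ker T$. Write all matrices in an orthonormal basis whose first $m$
vectors span $\ker T$, so that $T=0_m\oplus T'$ with $T'$ invertible. The entries
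in the first $m$ columns of $T+X$ are linear forms in $X$, and every term of the
determinant contains one entry from each column. So no degree below $m$ occurs in
$\det(T+X)$. Degree $m$ does occur, because the identity is a Toeplitz matrix and
\[
\det(T+s1)=s^m\det(T'+s1),\qquad\det T'\neq0.\qedhere
\]
\end{proof}

\section{Outlook}

The two proofs show how much each theorem depends on the circle. The proof of
Theorem \ref{thm:stratification} applies unchanged to every operator system in
$M_n(\C)$ that contains the identity matrix, and hence to every spectral
truncation of finite rank.

The duality uses the ordering of $\Z$ at one place, in Lemma \ref{lma:band},
where eliminating the first variable creates no entries outside the band. For
boxes in $\Z^2$ elimination does create new entries, and this obstruction is
real. Positive definite functions on large boxes need not extend to $\Z^2$
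\cite{Rud63}, and by \cite{KLTvS26} the corresponding duality then fails.

\end{document}
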